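\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fine triangulations yield Weinstein trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lambert-Cole, Meier and Starkston that every closed symplectic 4--manifold has a Weinstein trisection. The proof uses a fine triangulation and radial vector fields in Darboux charts. It needs no branched coverings, no holomorphic curves, and no condition on the cohomology class of the symplectic form.
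\end{abstract}

\maketitle

\section{Introduction}

Gay and Kirby showed that a closed oriented 4--manifold can be cut into three 1--handlebodies that meet pairwise in 3--dimensional handlebodies~\cite{GK}. Such a decomposition is a trisection. Since 1--handlebodies can be built from Weinstein's symplectic handles~\cite{Wei}, one can hope to trisect a symplectic 4--manifold so that the given form makes each sector a Weinstein domain. Lambert-Cole and Meier introduced these \emph{Weinstein trisections} and conjectured that they always exist~\cite{LM}. The following theorem is due to Lambert-Cole, Meier and Starkston~\cite{LMS}, and our purpose is to prove it by elementary means.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a closed, connected symplectic 4--manifold. Then $(X,\omega)$ has a Weinstein trisection.
\end{theorem}

The proof in~\cite{LMS} starts from the approximately holomorphic branched coverings $f\colon X\to\CP^2$ of Auroux~\cite{Aur} and Auroux--Katzarkov~\cite{AK}. It moves the singular branch curve symplectically into bridge position, pulls back the toric trisection, and uses Wendl's holomorphic curve results~\cite{Wen} to pass from Liouville to Weinstein sectors. Variations on this construction appear in~\cite{LC}, and Ogawa treated products of surfaces directly~\cite{Oga}. The coverings satisfy $[f^*\omega_{FS}]=k[\omega]$, which requires $[\omega]$ to be proportional to a rational class.

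Our construction is local, so the class of $\omega$ plays no part. Take a fine triangulation of $X$. The first sector is a thin neighborhood of the 2--skeleton with the vertices removed. The second is a union of thickened tetrahedra. The third consists of the 4--simplices, joined to one another at the vertices. Each barycenter is the center of a radial Liouville field, and a single formula joins these fields along the segments between barycenters. The sectors are then Weinstein 1--handlebodies, possibly disconnected, and drilling arcs out of their intersections produces a trisection. Beyond basic differential and symplectic topology, we use only the existence of smooth triangulations and the local stability of hyperbolic zeros.

Several ingredients have precedents. Trisecting a manifold by sorting barycenters into three classes is an idea of Rubinstein--Tillmann~\cite{RT} and Bell--Hass--Rubinstein--Tillmann~\cite{BHRT}. Lemma~\ref{l:jiggle} is a form of Thurston's jiggling~\cite{Thu}, whose symplectic version is due to Bertelson and Distexhe~\cite{BD}. Lemma~\ref{l:tunnel} extends the Weinstein stabilization of~\cite[Section~2]{LMS} to arbitrary arcs; for the use of drilling to repair a smooth decomposition, compare~\cite{LCM}. Lemma~\ref{l:core} is in the spirit of Smale~\cite{Sma}. We prove each of these lemmas in the form we need.

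In Sections~\ref{sec:def} and~\ref{sec:tunnel} we reduce the theorem to finding three functions and three vector fields. In Section~\ref{sec:linear} we write these down for a linear triangulation of $\R^4$, and in Section~\ref{sec:transplant} we carry them over to $X$. Section~\ref{sec:ex} gives two examples.

\section{Definitions and Weinstein triples}\label{sec:def}

Throughout, $(X,\omega)$ is closed and connected, and ``near $A$'' means on some open neighborhood of $A$. A \emph{trisection} is a decomposition $X=Z_1\cup Z_2\cup Z_3$ in which each $Z_\lambda$ is diffeomorphic to some $\natural^{k}(S^1\times B^3)$, and each $H_{\lambda\mu}=Z_\lambda\cap Z_\mu$, for $\lambda\ne\mu$, is a 3--dimensional handlebody with boundary $\Sigma=Z_1\cap Z_2\cap Z_3$.

A vector field $V$ is \emph{Liouville} if $d\iota_V\omega=\omega$. It is \emph{gradient-like} for a Morse function $\phi$ if its zeros are the critical points of $\phi$ and $V\phi>0$ elsewhere. The Hamiltonian field $X_h$ is defined by $\iota_{X_h}\omega=dh$. Adding $X_h$ to a Liouville field gives a Liouville field, and on a ball any two Liouville fields are related in this way.

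\begin{definition}[\cite{LM,LMS}]
A trisection is \emph{Weinstein} if each sector carries a Liouville field for $\omega$ that is gradient-like for a Morse function and points out of the sector along its boundary. At the corner $\Sigma$, this means that it points out of all sufficiently close roundings.
\end{definition}

We describe sectors as the regions where one of three functions is smallest. This makes corners easy to handle.

\begin{definition}
Let $f_1,f_2,f_3$ be Lipschitz functions on $X$, each of which is somewhere strictly smaller than the other two. Put $Z_\lambda=\{f_\lambda=\min(f_1,f_2,f_3)\}$, and let $V_\lambda$ be a Liouville field defined near $Z_\lambda$. These data form a \emph{Weinstein triple} if
\begin{enumerate}
\item[(W1)] for $\mu\neq\lambda$, the derivative $V_\lambda(f_\lambda-f_\mu)$ is bounded below by a positive constant almost everywhere near $H_{\lambda\mu}=Z_\lambda\cap Z_\mu$; and
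\item[(W2)] near $Z_\lambda$, the field $V_\lambda$ is gradient-like for a Morse function $\phi_\lambda$ whose critical points have index $0$ or $1$.
\end{enumerate}
The triple is \emph{regular} if the $f_\lambda$ are smooth and $0$ is a regular value of $(f_1-f_2,f_2-f_3)$.
\end{definition}

\begin{lemma}\label{l:regular}
If $X$ has a Weinstein triple, then it has a regular one. In a regular triple, each $H_{\lambda\mu}$ is a compact orientable 3--manifold with boundary $\Sigma$, the field $V_\lambda$ points out of $Z_\lambda$, and each component of $Z_\lambda$ is diffeomorphic to some $\natural^k(S^1\times B^3)$.
\end{lemma}

\begin{proof}
Mollify the $f_\lambda$ in charts and patch the results with a partition of unity. On Lipschitz functions, this operation commutes with differentiation along a smooth vector field up to a uniformly small error. The new sectors and their intersections lie in arbitrarily small neighborhoods of the old ones, so (W1) and (W2) persist. By Sard's theorem, adding small constants makes the triple regular.

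For a regular triple, (W1) shows that $d(f_\lambda-f_\mu)\ne0$ along $H_{\lambda\mu}$, which gives the claim about $H_{\lambda\mu}$. The outward conormals of a rounding of $\partial Z_\lambda$ are convex combinations of the two forms $d(f_\lambda-f_\mu)$, so $V_\lambda$ points outward. Let $s$ be the flow parameter of $V_\lambda$ on a collar of the rounded boundary. Replace $\phi_\lambda$ there by $(1-\beta(s))\phi_\lambda+\beta(s)(C+s)$, where $\beta$ rises from $0$ to $1$ and $C$ is large. This makes the boundary the top level set and creates no critical points. Hence $Z_\lambda$ is an orientable manifold built from 0--handles and 1--handles.
\end{proof}

Condition (W2) can be read off from the flow. Call a hyperbolic zero a \emph{source} if its stable manifold is a point, and a \emph{saddle} if its stable manifold has dimension one. The \emph{core} of $V$ in a closed set $Z$ is the union of the orbits that are defined, and stay in $Z$, for all time. We say that $V$ is \emph{simple} on $Z$ if every such orbit is a source, is a saddle, or runs from a source to a saddle.

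\begin{lemma}\label{l:core}
If \textup{(W1)} holds and each $V_\lambda$ is simple on $Z_\lambda$, then \textup{(W2)} holds.
\end{lemma}

\begin{proof}
We drop the subscript from $V_\lambda$ and $Z_\lambda$. The zeros in $Z$ are isolated and only two nonconstant orbits end at each saddle, so the core is a finite graph. Near each zero, $V$ is gradient-like for a quadratic form of index $0$ or $1$. Let $\phi$ be this form near a source, and this form plus $1$ near a saddle. Extend $\phi$ along each connecting orbit with positive derivative, and then smoothly to a neighborhood of the core. Along an orbit, $V\phi$ depends only on the restriction of $\phi$ to that orbit. So $V$ is gradient-like for $\phi$ on some neighborhood $U$ of the core.

Let $\Phi_t$ be the flow of $V$. By (W1), the function $\max_{\mu\neq\lambda}(f_\lambda-f_\mu)$ increases along orbits near its zero set, so $\Phi_{-t}(Z)\subset Z$ for $t\geq0$. These nested compact sets intersect in the core. Hence $\Phi_{-t}(Z)\subset U$ for some $t$, and we take $\phi_\lambda=\phi\circ\Phi_{-t}$.
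\end{proof}

\section{Weinstein triples give Weinstein trisections}\label{sec:tunnel}

The intersections $H_{\lambda\mu}$ in a regular triple need not be handlebodies. We correct this by drilling out arcs and attaching them to the opposite sector as Weinstein 1--handles.

\begin{lemma}\label{l:tunnel}
Given a regular triple and a properly embedded arc $a\subset H_{23}$, there is a regular triple in which, up to diffeomorphism, $H_{23}$ is replaced by the exterior of $a$, while $H_{12}$ and $H_{13}$ each gain a 1--handle.
\end{lemma}

\begin{proof}
We first choose coordinates. Put $y=\frac12(f_3-f_2)$. The field $X_y$ is nonzero along $H_{23}$ and tangent to it. By general position, we may assume that $a$ is transverse to $\Sigma$ and nowhere tangent to $X_y$. Prolong $a$ slightly within $\{y=0\}$ to a compact arc $a^+$, so that $f_1<f_2$ on $a^+\setminus a$. Choose a hypersurface $Y\supset a^+$ transverse to $X_y$. Then $dy$ is nonzero on the kernel of $\omega|_Y$, so $Y\cap\{y=0\}$ is a symplectic strip. Give the strip Darboux coordinates $(q,p)$ in which $a=\{p=0,\ |q|\le1\}$. Extend $q$ and $p$ to be constant along the kernel of $\omega|_Y$, and then along $X_y$. If $x$ denotes the flow time of $X_y$ from $Y$, then $\omega=dq\wedge dp+dx\wedge dy$ near $a$. Weinstein's model field
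\[
W=-q\,\partial_q+2p\,\partial_p+\tfrac12(x\,\partial_x+y\,\partial_y)
\]
is Liouville, and it flows along $a$ toward a saddle at the midpoint.

Next we extend $V_1$ and $\phi_1$ over $a$. At each endpoint $P$ of $a$, the field $W$ points into $a$, so it increases $f_1-f_2$ and $f_1-f_3$. Add $\beta(f_1-f_2)$ to $\phi_1$, where $\beta'\geq0$ is supported close to $0$ and $\beta'(0)$ is large. By (W1) this preserves (W2), and it makes $W\phi_1>0$ at both endpoints. Thus, on a small closed ball $B$ about $P$, both $V_1$ and $W$ are positive on the three forms
\[
d(f_1-f_2),\qquad d(f_1-f_3),\qquad d\phi_1 .
\]
Write $V_1-W=X_h$ on $B$, with $h(P)=0$. Let $\chi\colon B\to[0,1]$ equal $0$ near $P$ and $1$ near $\partial B$. Taking $\chi$ to be a slowly varying function of the logarithm of the distance to $P$, we can make $hX_\chi$ uniformly as small as we like. Then the Liouville field
\[
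W+X_{\chi h}=(1-\chi)W+\chi V_1+hX_\chi
\]
is also positive on the three forms. Replace $V_1$ by this field on $B$, and continue it by $W$ near the rest of $a$. Put $\phi_1=C-q^2+p^2+x^2+y^2$ near the midpoint, with $C$ large, and extend $\phi_1$ along the two halves of $a$ as in Lemma~\ref{l:core}. Now (W1) still holds, (W2) holds near $Z_1\cup a$, and $V_1=W$ near $a$.

Finally we enlarge $Z_1$. Let $D\geq0$ be a smooth function on $X$ that has zero set $a^+$ and equals $p^2+x^2+y^2$ near $a$. For small $s>0$, put
\[
f_*=\tfrac12(f_2+f_3)+D-s,\qquad\text{so that}\qquad f_*-f_2=D+y-s,\quad f_*-f_3=D-y-s .
\]
The set $N=\{f_*\le\min(f_1,f_2,f_3)\}$ shrinks to $a$ as $s\to0$. At a point of $N$ where $f_*=f_2$, we have $y\geq0$ and $D+y=s$. Since $dD=0$ along $a$, for small $s$ we get
\[
V_1(f_*-f_2)=4p^2+x^2+y^2+\tfrac12y>0,\qquad V_2(f_2-f_*)=\tfrac12V_2(f_2-f_3)-V_2D>0 .
\]
The case $f_*=f_3$ is symmetric. Replace $f_1$ by a smoothed minimum of $f_1$ and $f_*$. This function equals the minimum unless $f_1$ and $f_*$ are very close, and its differential is a convex combination of $df_1$ and $df_*$. So (W1) holds, and (W2) holds because the new first sector is close to $Z_1\cup a$.

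The new triple is regular. Indeed, $dD$ and $dy$ are independent on $N\cap\{D=s,\ y=0\}$. On the new $\Sigma$, the smoothing takes place only near $\partial a$, where $f_1-f_2$ has nonzero $q$--derivative while $D$ and $y$ do not depend on $q$. For the same reason, the smoothing only rounds corners of the pairwise intersections. Up to this rounding, $H_{23}$ loses the tube $\{D<s\}$ about $a$. The manifold $H_{12}$ loses the two half-balls $\{D+y<s\}$ at $\partial a$, and gains the cylinder $\{D+y=s,\ y\geq0,\ f_1\geq f_2\}\cong B^2\times[0,1]$. This is a 1--handle attachment, and the same applies to $H_{13}$.
\end{proof}

\begin{proposition}\label{p:reduction}
If $(X,\omega)$ has a Weinstein triple, then it has a Weinstein trisection.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:regular}, we may take the triple to be regular, and every component of a sector then has connected boundary. A closed component of $H_{\lambda\mu}$ would be the whole boundary of a component of $Z_\lambda$ and of a component of $Z_\mu$. These two components would fill $X$, which is impossible because the third function is somewhere strictly smallest. So $H_{\lambda\mu}$ has a handle decomposition without 3--handles, and removing the cocore arcs of the 2--handles leaves a disjoint union of handlebodies. Apply Lemma~\ref{l:tunnel} to these arcs in $H_{23}$, then to such arcs in $H_{13}$, and then in $H_{12}$. A disjoint union of handlebodies remains one when 1--handles are attached, so in the end all three intersections have this form.

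It remains to check that the pieces are connected. A handlebody has connected boundary, so each inclusion $\Sigma\subset H_{\lambda\mu}$ is a bijection on components. The same is then true of $\Sigma\subset\partial Z_\lambda$, hence of $\Sigma\subset Z_\lambda$, and hence of $\Sigma\subset X$. Since $X$ is connected, so are all the pieces. They form a trisection, which is Weinstein by (W2) and Lemma~\ref{l:regular}.
\end{proof}

\section{Putting Liouville fields on a linear triangulation}\label{sec:linear}

In a triangulated 4--manifold, write $t_v$ for the barycentric coordinate of a vertex $v$, extended by zero outside its star, and $b_\tau$ for the barycenter of a simplex $\tau$. Let $m_0\geq m_1\geq\dots\geq m_4$ be the five largest barycentric coordinates of a point. Thus $m_k$ vanishes exactly on the $(k-1)$--skeleton. Put $r=1-m_0$ and $\rho=\min(r,\frac14)$. For small constants $0<\eps\ll\delta$, our three functions are
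\begin{equation}\label{eq:f}
f_1=m_3,\qquad f_2=m_4+\eps\delta,\qquad f_3=\eps(\rho-\delta).
\end{equation}
They are strictly smallest at the barycenters of triangles, at the barycenters of tetrahedra, and at the vertices, respectively. The sectors satisfy
\begin{equation}\label{eq:sectors}
Z_1\subset\{r\geq\delta,\ m_3\le\eps\},\qquad Z_2\subset\{m_3>m_4\},\qquad Z_3\subset\{r\le2\delta\}\cup\{m_4>0\}.
\end{equation}
The hyperplanes $t_v=t_w$ and $t_v=\frac34$ cut each 4--simplex into closed 4--dimensional \emph{cells}. On each cell, the $f_\lambda$ are affine in the barycentric coordinates.

For the rest of this section we work in standard symplectic $\R^4$. A \emph{family of shapes} is a compact set $\cS$ of nondegenerate 4--simplices, taken up to translation, such that $\omega$ is nonzero on each of their triangles. An \emph{$\cS$--triangulation} is a linear triangulation of $\R^4$ whose 4--simplices belong to $\cS$.

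\begin{proposition}\label{p:linear}
For each family of shapes $\cS$, there are $\delta$ and $\eps$ such that every $\cS$--triangulation admits Liouville fields $V_\lambda$ near the sectors $Z_\lambda$ of \eqref{eq:f} with the following properties.
\begin{enumerate}
\item[(a)] $V_\lambda(f_\lambda-f_\mu)>0$ at each $x\in H_{\lambda\mu}$, with the derivative computed on any cell containing $x$.
\item[(b)] $V_\lambda$ is bounded and simple on $Z_\lambda$.
\end{enumerate}
\end{proposition}

The fields are built from the radial Liouville fields $R_\tau(x)=\frac12(x-b_\tau)$. For $V_2$ we use the tetrahedra. For $V_3$ we join the vertices to the 4--simplices, and for $V_1$ we join the edges to the triangles. We begin with the joining operation.

\subsection{Joining two radial fields}

Let $\tau$ be a proper face of $\sigma$, and put $e=b_\sigma-b_\tau$. The affine function $p(x)=\omega(x-b_\tau,e)$ has $X_p=-e$, so it is characterized by
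\begin{equation}\label{eq:p}
R_\sigma=R_\tau+\tfrac12X_p,\qquad p(b_\tau)=0 .
\end{equation}
Let $q$ be an affine function with $q(b_\tau)=0$ and $q(b_\sigma)=1$, and put $e'=X_q$. Then $dq(e)=dp(e')=1$ and $dq(e')=dp(e)=0$. So each point can be written as $x=b_\tau+qe+pe'+z$, with $z\in\ker dq\cap\ker dp$.

A \emph{profile of width $q_0\in(0,1)$} is a smooth function $u(q,p)$ on $\R^2$ such that
\begin{enumerate}
\item $u=0$ near the origin, and $u=p$ near $\{q\geq q_0\}$;
\item $u$ is odd in $p$, and its partial derivatives satisfy $0\le u_p\le1$ and $u_{pq}\geq0$; and
\item the function $q-u_p(q,0)$ has only simple zeros.
\end{enumerate}
Given (1) and (2), Sard's theorem lets us arrange (3) by an arbitrarily small translation of $u$ in the $q$--direction. The \emph{joining field} from $\tau$ to $\sigma$ is the Liouville field
\begin{equation}\label{eq:join}
J=R_\tau+\tfrac12X_{u(q,p)} .
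\end{equation}
It equals $R_\tau$ where $u$ vanishes identically, and it equals $R_\sigma$ near $\{q\geq q_0\}$. Explicitly,
\begin{equation}\label{eq:center}
J(x)=\tfrac12\bigl(x-c(x)\bigr),\qquad c=b_\tau+u_p\,e-u_q\,e' .
\end{equation}

\begin{lemma}\label{l:join}
No forward orbit of $J$ leaves $\{q\le q_0\}$. Every bounded orbit of $J$ is a source, is a saddle, or runs from a source to a saddle.
\end{lemma}

\begin{proof}
The flow is given by
\[
2\dot q=q-u_p,\qquad 2\dot p=p+u_q,\qquad 2\dot z=z .
\]
In particular, $\dot q<0$ where $q=q_0$. Condition (2) gives $pu_q\geq0$, so $|p|$ and $|z|$ grow exponentially unless they vanish. A bounded orbit therefore has $p=z=0$. On this line the equation is $2\dot q=q-u_p(q,0)$. At a zero, the linearization of $2J$ is diagonal with entries $1-u_{pq}$, $1+u_{pq}$, $1$, $1$. The first is nonzero by (3), and the others are positive. So the zeros that repel along the line are sources, and those that attract are saddles.
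\end{proof}

\subsection{The three fields}

\begin{proof}[Proof of Proposition~\ref{p:linear}]
All choices below depend only on $\cS$, by compactness. We will take $\delta<\frac1{20}$ and $\eps<\frac{\delta}{16}$. Each field will have the form $V(x)=\frac12(x-c(x))$, so for an affine function $g$,
\begin{equation}\label{eq:affine}
2Vg(x)=g(x)-g(c(x)).
\end{equation}
To prove (a) at a point $x$ of a cell, extend the three functions affinely from that cell. By \eqref{eq:affine}, it is enough for the extension of $f_\lambda$ to be strictly the smallest at $c(x)$.

\smallskip
\emph{The field $V_2$.} The set $\{m_3>m_4\}$ is a disjoint union of bounded open sets, indexed by the tetrahedron $T$ whose vertices have the four largest coordinates. Put $V_2=R_T$ on the set indexed by $T$. The core consists of the sources $b_T$, which gives (b). At $c=b_T$, the affine extensions satisfy $f_1=\frac14$, $f_2=\eps\delta$ and $f_3\geq\eps(\frac14-\delta)$. This gives (a).

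\smallskip
\emph{The field $V_3$.} For a vertex $v$ of a 4--simplex $\sigma$, take $\tau=v$ and let $q$ equal $\frac54(1-t_v)$ on $\sigma$. The \emph{corner} of $\sigma$ at $v$ is $\sigma\cap\{t_v\geq\frac34\}=\sigma\cap\{q\le\frac5{16}\}$. The five corners are disjoint. Choose $\gamma>0$ so small that all barycentric coordinates of $b_\sigma-\theta e'$ in $\sigma$ are at least $\frac16$ whenever $|\theta|\le\gamma$. With the notation $s_+=\max(s,0)$, consider the function
\[
\operatorname{sign}(p)\,\bigl(|p|-\gamma(\tfrac18-q)_+\bigr)_+ .
\]
It vanishes near the origin and equals $p$ for $q\geq\frac18$. Its $p$--derivative is $0$ or $1$ and is nondecreasing in $q$. Its $q$--derivative is at most $\gamma$ times its $p$--derivative in absolute value. Convolving with a narrow mollifier that is even in $p$, and translating slightly in $q$, we obtain a profile $u$ of width $\frac5{16}$ with
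\begin{equation}\label{eq:slope}
|u_q|\le\gamma u_p .
\end{equation}
Now choose $\delta$ so small that
\begin{enumerate}
\item[(i)] $(q,p)$ maps $\sigma\cap\{t_v\geq1-3\delta\}$ into the interior of $\{u=0\}$.
\end{enumerate}
On the interior of $\sigma$, let $V_3$ be the joining field in each corner and $R_\sigma$ elsewhere. On $\{t_v>1-3\delta\}$, let $V_3=R_v$. These definitions agree by (i), and they cover $Z_3$ by \eqref{eq:sectors}.

To prove (a), fix a cell of $\sigma$. At points of $\sigma$ with all coordinates at least $\frac16$, the affine extensions satisfy $f_3\le\eps<\frac16\le f_1,f_2$. This settles the cells outside the corners, where $c=b_\sigma$. For a cell in the corner at $v$, we also have $f_3(v)=-\eps\delta<0\le f_1(v),f_2(v)$. By \eqref{eq:center} and \eqref{eq:slope},
\[
c=(1-u_p)\,v+u_p\,(b_\sigma-\theta e')\qquad\text{for some }|\theta|\le\gamma .
\]
So $f_3$ is strictly the smallest at $c$, by convexity.

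To prove (b), consider an orbit in the core. If it meets the 3--skeleton, it does so where $r\le2\delta$ and $V_3=R_v$. It is then the source $v$, because a ray from $v$ in the 3--skeleton leaves $Z_3$ once $r>2\delta$. Otherwise the orbit stays in the interior of one 4--simplex. It cannot leave a corner, so it meets at most one. It is therefore a bounded orbit of a single joining field, and Lemma~\ref{l:join} applies.

\smallskip
\emph{The field $V_1$.} Let $E$ be an edge of a triangle $F$, with opposite vertex $w_E$. Since $F$ is symplectic, there is a unique affine function $q_E$ that equals $3t_{w_E}$ on $F$ and is constant in the directions $\omega$--orthogonal to $F$. We join $E$ to $F$ using $q=q_E$ and a profile $u=\chi(q)p$ of width $\frac\delta2$, where $\chi$ is nondecreasing and vanishes near $(-\infty,0]$. Both $e$ and $e'$ are parallel to $F$, so the point $c$ in \eqref{eq:center} lies in the plane of $F$.

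By \eqref{eq:sectors}, $Z_1$ is covered by the open sets
\[
N_F=\{r>\tfrac\delta2\}\cap\{t_w<2\eps\text{ for all vertices }w\notin F\}.
\]
As $\eps\to0$, their closures shrink to $F\cap\{r\geq\frac\delta2\}$. Within $F$, two of the three \emph{strips} $\{q_E\le\frac\delta2\}$ can meet only where $r\le\frac\delta3$. So for small $\eps$,
\begin{enumerate}
\item[(ii)] the three strips are disjoint in $\overline N_F$; and
\item[(iii)] $q_E$ maps $\overline N_F\cap\{t_{w_E}\le2\eps\}$ into the interior of $\{\chi=0\}$.
\end{enumerate}
On $N_F$, let $V_1$ be the joining field in each strip and $R_F$ elsewhere. If $F'\neq F$, a point of $N_F\cap N_{F'}$ has $m_1\geq\frac r4>2\eps$, so $F\cap F'$ is an edge $E$. By (iii), both definitions give $R_E$ there. Thus $V_1$ is well defined.

We claim that, on each cell,
\begin{equation}\label{eq:V1}
V_1t_w=\tfrac12t_w\ \text{ where }t_w<2\eps,\qquad\qquad V_1t_v>0\ \text{ where }t_v\geq\tfrac34 .
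\end{equation}
We compute in $N_F$, where $F$ is spanned by the vertices with the three largest coordinates on the cell. The first statement follows from \eqref{eq:affine} once we know that the affine extension of $t_w$ vanishes at $c$. If $w\notin F$, this holds because $c$ lies in the plane of $F$. If $w=w_E$, it holds because $c=b_E$ by (iii).

For the second statement, first suppose that $x\in F$. Outside the strips, $2V_1t_v=t_v(x)-\frac13>\frac14$. In the strip of $E$ we have $x=b_E+qe+pe'$, so \eqref{eq:center} gives
\[
2V_1t_v=\bigl[t_v(x)-t_v(b_E+\chi(q)e)\bigr]+\chi'(q)\bigl[t_v(x)-t_v(b_E+qe)\bigr].
\]
Since $t_v\le\frac12$ on the segment from $b_E$ to $b_F$, both brackets are at least $\frac14$. Hence $V_1t_v\geq\frac18$ at these points of $F$. The formula for $V_1$ does not involve $\eps$, so by continuity the second statement holds throughout $N_F$ once $\eps$ is small. This is our last condition on $\eps$.

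Property (a) follows from \eqref{eq:V1}. On $H_{12}$,
\[
V_1(f_1-f_2)=\tfrac12(m_3-m_4)=\tfrac12\eps\delta>0 .
\]
On $H_{13}$, we have $V_1(f_1-f_3)=\frac12m_3-\eps V_1\rho$. On a cell where $\rho=1-t_v$, this is positive because $V_1\rho<0$. On a cell where $\rho=\frac14$, it is positive because $m_3=\eps(\frac14-\delta)$.

To prove (b), follow an orbit in the core. By \eqref{eq:V1}, the set of vertices with $t_w\geq2\eps$ can only grow with time, and it has at most three elements. So the orbit stays in a single $N_F$. It cannot leave a strip, so it meets at most one. It is therefore a bounded orbit of a single joining field, and Lemma~\ref{l:join} applies again.

Finally, all three fields are bounded on their sectors because $\cS$ is compact.
\end{proof}

\section{Transplanting the Weinstein structure}\label{sec:transplant}

Under magnification, a suitable fine triangulation of $X$ looks like an $\cS$--triangulation. To say this precisely, cover $X$ by finitely many Darboux charts, each relatively compact in a larger one. For each $x\in X$, choose one such chart $\varphi$ that contains the ball about $x$ of some fixed radius. The \emph{blow-up chart} $\psi_{n,x}=n(\varphi-\varphi(x))$ carries $n^2\omega$ to the standard form. Note that $n^2\omega$ and $\omega$ have the same Liouville fields. For two sequences of centers at distance $O(1/n)$, a subsequence of the transition maps between blow-up charts converges in $C^\infty_{\mathrm{loc}}$ to an affine symplectomorphism.

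We say that a sequence of smooth triangulations of larger and larger regions of $\R^4$ \emph{converges} to a linear triangulation if each finite subcomplex of the limit is eventually identified with a subcomplex of each term, in such a way that the barycentric parametrizations of its simplices converge in $C^\infty$. Sequences below may be indexed by any infinite set of positive integers $n$.

\begin{lemma}\label{l:jiggle}
There are a family of shapes $\cS$ and smooth triangulations $\cT_n$ of $X$, for large $n$, such that for every sequence $x_n\in X$, a subsequence of $\psi_{n,x_n}(\cT_n)$ converges to an $\cS$--triangulation.
\end{lemma}

\begin{proof}
Embed $X$ in some $\R^d$, with nearest point projection $\Pi$. By Whitehead~\cite{Whi}, there are a finite complex $K$ and a homeomorphism $h\colon|K|\to X$ that embeds each closed simplex smoothly. It is bi-Lipschitz for the path metric on $|K|$. Order the vertices of $K$, use the order to identify each 4--simplex with $\{0\le y_1\le\dots\le y_4\le1\}$, and cut along the hyperplanes $y_i\in\frac1n\Z$ and $y_i-y_j\in\frac1n\Z$. This is Freudenthal's subdivision $K_n$~\cite{Fre}. Its simplices are copies, scaled by $\frac1n$, of simplices from a fixed finite list, and each vertex lies in a bounded number of them.

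Given vectors $\xi_v\in T_{h(v)}X$ with $|\xi_v|\le\eta$, one for each vertex of $K_n$, put
\[
h_n=\Pi\circ\Bigl(h+\frac1n\sum_v t_v\,\xi_v\Bigr).
\]
The Lipschitz constant of $h_n-h$ is $O(\eta)$, uniformly in $n$. So for a small fixed $\eta$, the maps $h_n$ are uniformly bi-Lipschitz. They are onto by invariance of domain, and so they define smooth triangulations $\cT_n$. In barycentric coordinates on a simplex of $K_n$, the derivatives of $h_n$ of order $k\geq1$ are $O(n^{-k})$. A given ball in a blow-up chart meets a bounded number of simplices. A diagonal argument therefore gives a subsequence along which these simplices converge to affine ones. The limits cover $\R^4$. By the bi-Lipschitz bound, they have bounded size, are uniformly nondegenerate, and meet only in common faces.

It remains to choose the $\xi_v$ so that the limiting triangles have symplectic area bounded away from zero. Put $v'=nh(v)+\xi_v$, so that $nh_n(v)=v'+O(1/n)$. Let $\omega_w$ be the pullback of $\omega$ under the orthogonal projection $\R^d\to T_{h(w)}X$. We choose the vectors one at a time. If $w$ is the last vertex of a triangle $v_1v_2w$ to be treated, then
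\[
A=\omega_w(v_1'-w',\,v_2'-v_1')
\]
is an affine function of $\xi_w$. Its gradient is bounded away from zero for large $n$, because $v_2'-v_1'$ has length bounded below and lies within $O(1/n)$ of $T_{h(w)}X$. So $\{|A|\le\kappa\}$ is a slab of width $O(\kappa)$. For a small $\kappa>0$ independent of $n$ and $w$, the boundedly many slabs at $w$ do not cover the ball $\{|\xi_w|\le\eta\}$, and we choose $\xi_w$ outside them. Every limiting triangle then has symplectic area at least $\kappa/2$ in absolute value. Together with the bi-Lipschitz bound, this confines the limiting simplices to a family of shapes.
\end{proof}

\begin{proposition}\label{p:triple}
Let $\cS$ and $\cT_n$ be as in Lemma~\ref{l:jiggle}, and let $\delta$ and $\eps$ be as in Proposition~\ref{p:linear}. For large $n$, the functions \eqref{eq:f} of $\cT_n$ are part of a Weinstein triple on $X$.
\end{proposition}

\begin{proof}
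We repeat the construction of Section~\ref{sec:linear} on $(X,n^2\omega)$, with the same profiles. Let $R_\tau$ be the radial field in the blow-up chart at $b_\tau$. For a face $\tau$ of $\sigma$, define $p$ on a ball about $b_\tau$ by \eqref{eq:p}. For a vertex $v$ of a 4--simplex, put $q=\frac54(1-t_v)$ on that simplex as before. For an edge $E$ of a triangle $F$, define $q_E$ in the blow-up chart at $b_F$, using the straight triangle with the same vertices as $F$. This triangle is symplectic for large $n$, by Lemma~\ref{l:jiggle}. Define the joining fields by \eqref{eq:join}. They are Liouville, and they still equal $R_\tau$ where $u\equiv0$ and $R_\sigma$ where $u\equiv p$.

Blow up at any sequence of points and pass to a subsequence. The triangulations converge to an $\cS$--triangulation, and the transition maps converge to affine symplectomorphisms. Hence all the $R_\tau$, $p$ and $q$ converge smoothly to their linear counterparts.

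Conditions (i)--(iii) are open conditions on compact sets given in barycentric coordinates. If one of them failed for infinitely many $n$, blowing up at the points of failure would make it fail for an $\cS$--triangulation. So they hold for large $n$. The rules of Section~\ref{sec:linear} then define Liouville fields $V^n_\lambda$ near the sectors $Z^n_\lambda$ of $\cT_n$. In a blow-up, these converge in $C^\infty_{\mathrm{loc}}$ to the fields $V_\lambda$ of Proposition~\ref{p:linear}. By the same argument, property (a) holds for large $n$. Since there are finitely many cells and each is compact, (a) implies (W1).

By Lemma~\ref{l:core}, it remains to show that $V^n_\lambda$ is simple on $Z^n_\lambda$ for large $n$. We drop the subscript $\lambda$. Suppose that, for infinitely many $n$, the core of $V^n$ contains a point $x_n$ whose orbit is not of the three allowed kinds. Blow up at $x_n$. Every limit of points in the cores of the $V^n$ lies in the core of $V$. This follows from continuous dependence of orbits, since $Z$ is closed and $V$ is bounded on it.

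We use the local stability of hyperbolic zeros~\cite[Chapter~2]{PdM}. If $B$ is a small closed ball about a hyperbolic zero of $V$, then for large $n$ the field $V^n$ has a unique zero in $B$, of the same type. This zero is the only complete orbit in $B$, and every half-orbit that stays in $B$ converges to it. In the case of a source, every backward orbit starting in $B$ converges to it.

The points $x_n$ are not zeros for large $n$, since otherwise they would converge to a zero of $V$ and be sources or saddles. If they converge to a zero of $V$, their orbits must therefore meet the boundary of the ball about that zero, and we move $x_n$ along its orbit to this boundary. So we may assume that $x_n$ converges to a point on an orbit of $V$ running from a source $z_0$ to a saddle $z_1$. For large $n$, the backward orbit of $x_n$ enters the ball about $z_0$, and so it converges to a source.

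The forward orbit of $x_n$ enters the ball $B$ about $z_1$ and stays there for a time tending to infinity with $n$. Suppose that it then leaves $B$, for infinitely many $n$. The exit points accumulate at a point of $\partial B$ that lies in the core of $V$ and whose backward orbit stays in $B$. This point lies on a nonconstant orbit starting at the saddle $z_1$, which is impossible because $V$ is simple. So for large $n$ the forward orbit of $x_n$ stays in $B$ and converges to a saddle. Thus the orbit of $x_n$ runs from a source to a saddle, contrary to its choice.
\end{proof}

The main theorem now follows.

\begin{maintheorem}
Let $(X,\omega)$ be a closed, connected symplectic 4--manifold. Then $(X,\omega)$ has a Weinstein trisection.
\end{maintheorem}

\begin{proof}
Proposition~\ref{p:triple} gives a Weinstein triple on $(X,\omega)$, and Proposition~\ref{p:reduction} turns it into a Weinstein trisection.
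\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A Weinstein triple for $\CP^2$}
In homogeneous coordinates $[z_1:z_2:z_3]$, put $f_\lambda=-|z_\lambda|^2/|z|^2$. The sector $Z_\lambda$ is the unit bidisk in the affine chart $z_\lambda\neq0$. In this chart, the Fubini--Study form has a Liouville field that is a positive multiple of the radial field. These data form a regular triple. No drilling is needed, and the result is the genus one Weinstein trisection of~\cite{LM}.

\subsection{Weinstein trisections for linear tori}
Let $X=\R^4/\Lambda$ for a lattice $\Lambda$, with the standard form. For generic $\Lambda$, the class $[\omega]$ is not proportional to a rational class. Choose a fine $\Lambda$--invariant linear triangulation of $\R^4$ with generic vertices. Up to translation it has finitely many 4--simplices, and these form a family of shapes. The fields of Proposition~\ref{p:linear} are $\Lambda$--invariant, so by Lemma~\ref{l:core} they give a Weinstein triple on $X$ with no limiting argument. Proposition~\ref{p:reduction} then gives a Weinstein trisection.

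\end{document}
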